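\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\SC}{\textup{(\textsf{SC})}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
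\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Calkin Automorphisms and Random Extensions]{Automorphisms of the
Calkin Algebra Fix Random Non-Invertible Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higson asked whether the automorphisms of the Calkin algebra $\mathcal Q$
act trivially on the extension semigroup of every separable unital
$C^*$-algebra. Farah recently proved that they fix the invertible
extensions. We prove in ZFC that they also fix non-invertible extensions of
$C^*_r(\mathbb F_r)$ of Haagerup--Thorbj{\o}rnsen type. Let
$U_1,\dots,U_r$ be block-diagonal unitaries whose blocks are independent
and Haar distributed, with dimensions that at least double at each step.
Then, almost surely, every automorphism of $\mathcal Q$ is implemented by a
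unitary on the $C^*$-algebra generated by their images. This gives
continuum many non-invertible classes fixed by all automorphisms.

The result follows from a deterministic criterion, which requires
completely positive approximate lifts only for compressions of small
relative rank. We show that Haar unitaries have such lifts, for all these
compressions at once. Higson's question for arbitrary extensions is not
settled here.
\end{abstract}
\maketitle

\section{Introduction}

This paper studies the action of the automorphisms of the Calkin algebra
$\Q=B(\ell^2)/K(\ell^2)$ on extensions which have no completely positive
lift. For a separable unital $C^*$-algebra $\A$, the unital embeddings
$\sigma:\A\to\Q$, taken up to conjugation by unitaries of $\Q$, form an
abelian semigroup $\Ext(\A)$ with a neutral element. A class is invertible
exactly when $\sigma$ is \emph{semisplit}, that is, when it lifts to a
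unital completely positive (ucp) map into $B(\ell^2)$. We write
$\Ext^{-1}(\A)$ for the group of invertible classes. An automorphism
$\Phi$ of $\Q$ acts on $\Ext(\A)$ by $[\sigma]\mapsto[\Phi\sigma]$.

\subsection{Higson's Question}

The Calkin algebra has outer automorphisms under the Continuum Hypothesis
\cite{PW} and has none under forcing axioms \cite{Farah2011}. The outer
automorphisms of \cite{PW} are implemented by a unitary on each separable
subalgebra. The following question, recorded in \cite{Farah2026}, asks
whether this is always so.

\begin{question}[Higson]\label{Higson}
Does ZFC prove that $\Aut(\Q)$ acts trivially on $\Ext(\A)$ for every
separable unital $C^*$-algebra $\A$?
\end{question}

For abelian $\A$ the question goes back to Brown, Douglas and Fillmore
\cite{BDF}. That case, and indeed the nuclear case, is covered by a recent
theorem \cite[Theorems A and B]{Farah2026}.

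\begin{theorem}[Farah]\label{Farah}
Let $\Phi\in\Aut(\Q)$.
\begin{enumerate}
\item $\Phi$ preserves the Fredholm index.
\item $\Phi$ fixes every element of $\Ext^{-1}(\A)$, for every separable
unital $\A$.
\end{enumerate}
\end{theorem}

\subsection{Non-Invertible Extensions}

The second statement is deduced from the first by $KK$-theory, which does
not see non-invertible classes. Such classes were constructed by Anderson
\cite{Anderson} and Wassermann \cite{Wassermann}. For the reduced
$C^*$-algebra of the free group $\bbF_r$, they were obtained by Haagerup and
Thorbj{\o}rnsen \cite{HT} from direct sums of random matrices.

We use the Haar unitary form of their construction \cite{CM}. Throughout
the paper, fix $r\geq2$ and positive integers $k_n$ with
\begin{equation}\label{doubling}
  k_{n+1}\geq 2k_n,\qquad n\in\bbN.
\end{equation}
Let $U_i^{(n)}$, for $1\leq i\leq r$ and $n\in\bbN$, be independent Haar
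unitaries in $M_{k_n}$. Let $\lambda_1,\dots,\lambda_r$ be the canonical
generators of $C^*_r(\bbF_r)$. Almost surely, each infinite set
$S\subseteq\bbN$ determines an extension
\[
  \sigma_S:C^*_r(\bbF_r)\to\Q,\qquad
  \sigma_S(\lambda_i)=\bigoplus_{n\in S}U_i^{(n)}+K(\ell^2).
\]
Our main result answers Question \ref{Higson} for these extensions.

\begin{theorem}\label{main}
Almost surely, the following statements hold.
\begin{enumerate}
\item $[\Phi\sigma_S]=[\sigma_S]$ for every $\Phi\in\Aut(\Q)$ and every
infinite $S\subseteq\bbN$.
\item None of the classes $[\sigma_S]$ is invertible.
\item If $[\sigma_S]=[\sigma_{S'}]$, then $S$ and $S'$ differ by a finite
set.
\end{enumerate}
\end{theorem}

The exceptional null set does not depend on $\Phi$. The new assertion is
the first one; the second is the argument of \cite{HT}, and the third shows
that we obtain continuum many classes.

Any tuple of block-diagonal unitaries satisfies \eqref{doubling} after its
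blocks are regrouped. It is then a point of the compact group
$\prod_nU(k_n)^r$. Theorem \ref{main} gives a positive answer at almost
every point of each of these groups. We have not been able to treat every
point, so Question \ref{Higson} itself remains open.

\subsection{Small Compressions}

The blocks of $\sigma_S$ are far from being ucp images of
$(\lambda_1,\dots,\lambda_r)$. We show that this can only be detected on a
definite proportion of a block: \emph{every} compression of small relative
rank is close to a ucp image. Section \ref{basics} formulates this
property. Section \ref{theory} shows that an automorphism can alter an
extension having it only by an invertible class of index zero. Section
\ref{random} verifies the property for Haar unitaries.

From \cite{Farah2026} we use Theorem \ref{Farah} and two ideas in its
proof. One is that an automorphism must fix the neutral element of
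$\Ext(\A)$. The other is to study the image of an isometry through its
partial traces, using a spectral gap. The use of spectral gap to isolate
blocks goes back to Wassermann \cite{Wassermann}.

\section{The Small Compression Property}\label{basics}

\subsection{Definitions and Basic Properties}

Hilbert spaces are separable, and $\dot x$ denotes the class of an operator
$x$ modulo the compact operators. We write $\Tr$ for the usual trace and
$\tr$ for the normalized trace of a matrix algebra. The norms
$\|\cdot\|_1$ and $\|\cdot\|_2$ are defined using $\Tr$. We put
$\re x=(x+x^*)/2$.

It is convenient to call any $*$-homomorphism $\sigma:\A\to\Q$ an
\emph{extension}, whether or not it is unital or injective. An
\emph{intertwiner} $x:\sigma\to\sigma'$ is an element of
$\sigma'(1)\Q\sigma(1)$ with $x\sigma(a)=\sigma'(a)x$ for all $a\in\A$. We
write $1$ for $\sigma(1)$ when $\sigma$ is understood. Two extensions are
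\emph{equivalent} if some intertwiner satisfies $x^*x=1$ and $xx^*=1$.
Direct sums are formed using isometries with orthogonal ranges. A
homomorphism into the Calkin algebra of another Hilbert space is viewed as
an extension by embedding that space in $\ell^2$. With these conventions,
$\Ext(\A)$ is the set of equivalence classes of injective extensions.

An extension is \emph{trivial} if it is equivalent to one which lifts to a
$*$-homomorphism. A direct summand of a trivial extension is semisplit. By
Voiculescu's theorem \cite{Voiculescu}, the injective trivial extensions
form the neutral element of $\Ext(\A)$. Since $\Phi\in\Aut(\Q)$ induces a
semigroup automorphism of $\Ext(\A)$, we have
\begin{equation}\label{neutral}
  [\Phi\tau]=[\tau]\quad\text{for every injective trivial extension }\tau.
\end{equation}
Each extension induces an index map
$\ind_\sigma:K_1(\A)\to K_1(\Q)=\bbZ$, which is additive in $\sigma$. See
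\cite{Blackadar} for this background.

Put $H_n=\bbC^{k_n}$ and $H=\bigoplus_nH_n$. Let $P_n$ be the projection
onto $H_n$, and let $P_{\geq n}=\sum_{m\geq n}P_m$. A \emph{block tuple} is
a finite tuple $U=(U_i)$ of unitaries $U_i=\bigoplus_nU_i^{(n)}$ on $H$.

\begin{definition}
Let $U=(U_1,\dots,U_r)$ be a block tuple, let $u_i=\dot U_i$, and let
$\A=C^*(u_1,\dots,u_r)$. We say that $U$ has the \textbf{small compression
property} \SC{} if for every $\eta>0$ there exist $\epsilon>0$ and $n_0$
such that the following holds. Whenever $n\geq n_0$ and $f\leq P_{\geq n}$
is a projection of rank at most $\epsilon k_n$, there is a ucp map
$\Psi:\A\to B(fH)$ with
\[
  \sum_i\|fU_if-\Psi(u_i)\|_1\leq\eta\rank f.
\]
\end{definition}

We will compare two ways in which a positive element can be small. The
first depends on the blocks, while the second is intrinsic to $\Q$.

\begin{definition}\hfill
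\begin{enumerate}
\item A positive operator $h\in B(H)$ is \textbf{thin} if
$\Tr(P_nh)/k_n\to0$.
\item A positive intertwiner $h:\sigma\to\sigma$ is \textbf{negligible} if
$h=y^*y$ for an intertwiner $y$ from $\sigma$ to an injective trivial
extension.
\end{enumerate}
\end{definition}

By \eqref{neutral}, if $h$ is negligible for $\sigma$, then $\Phi(h)$ is
negligible for $\Phi\sigma$.

\subsection{Elementary Examples}

\begin{example}[semisplit tuples]
If the inclusion of $\A$ in the Calkin algebra is semisplit, then $U$ has
\SC.
\end{example}

\begin{proof}
Let $\Psi$ be a ucp lift. Then $\|(U_i-\Psi(u_i))P_{\geq n}\|\to0$, so we
may use the maps $f\Psi(\cdot)f$.
\end{proof}

\begin{example}[whole blocks]\label{whole}
For all unitaries $W_1,\dots,W_r\in M_d$ and every ucp map
$\Psi:C^*_r(\bbF_r)\to M_d$,
\[
  \sum_i\|W_i-\Psi(\lambda_i)\|_1\geq\bigl(r-\sqrt{2r-1}\bigr)d.
\]
Consequently, an extension of $C^*_r(\bbF_r)$ given by a block tuple is
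never semisplit.
\end{example}

\begin{proof}
Fell's absorption principle and Kesten's formula give
$\|\re\sum_i\lambda_i\otimes\overline{W_i}\|=\sqrt{2r-1}$. Apply
$\Psi\otimes\id$ and evaluate at $\sum_je_j\otimes e_j$, where $(e_j)$ is
the standard basis. This gives
\[
  \re\sum_i\Tr(W_i^*\Psi(\lambda_i))\leq d\sqrt{2r-1},
\]
and the inequality follows. If $\Psi$ were a ucp lift for a block tuple
$U$, we would have $\|U_i^{(n)}-P_n\Psi(\lambda_i)P_n\|\to0$. This is
impossible, as $r>\sqrt{2r-1}$.
\end{proof}

\section{A General Criterion}\label{theory}

In this section $U=(U_1,\dots,U_r)$ is a deterministic block tuple,
$u_i=\dot U_i$, and $\sigma$ is the inclusion of $\A=C^*(u_1,\dots,u_r)$ in
the Calkin algebra of $H$.

\subsection{From the Trace Norm to the Operator Norm}

We first show that trace norm approximations of all finite-rank
compressions can be combined into one operator norm approximation. The
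proof pairs the Hahn--Banach theorem with the familiar averaging of cuts in
a block tridiagonal operator. It is analogous to Elek's passage from
uniform local amenability to property A for graphs \cite{Elek}.

\begin{lemma}\label{upgrade}
For every $\eta>0$ there exists $\eta'>0$, depending only on $\eta$ and
$r$, with the following property. Let $x_1,\dots,x_r$ be contractions on a
Hilbert space $L$. Suppose that for each finite-rank projection $f$ there
is a ucp map $\Psi_f:\A\to B(fL)$ with
\[
  \sum_i\|fx_if-\Psi_f(u_i)\|_1\leq\eta'\rank f.
\]
Then there is a ucp map $\Psi:\A\to B(L)$ with
$\max_i\|x_i-\Psi(u_i)\|\leq\eta$.
\end{lemma}

\begin{proof}
Put $\theta=1/(4r+2)$, choose an integer $R\geq4/\eta$, and let
$\eta'=\theta^R\eta/8$. The tuples $(\Psi(u_i))_i$, with $\Psi$ ucp, form a
weak* compact convex set. If the conclusion fails, we can separate this set
from the closed $\eta$-ball about $(x_i)_i$. Thus there are trace class
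operators $c_i$, with $\sum_i\|c_i\|_1=1$, such that
\begin{equation}\label{separation}
  \re\sum_i\Tr\bigl(c_i(x_i-\Psi(u_i))\bigr)>\eta
  \quad\text{for every ucp map }\Psi:\A\to B(L).
\end{equation}
Let $\varrho=\frac12\sum_i(|c_i|+|c_i^*|)$, so that $\Tr\varrho=1$. For
every projection $f$,
\[
  \|fc_if\|\leq\bigl\|f|c_i^*|f\bigr\|^{1/2}\bigl\|f|c_i|f\bigr\|^{1/2}
  \leq2\|f\varrho f\|.
\]

For $j\geq0$, let $E_j$ be the spectral subspace of $\varrho$ for
$(\theta^{j+1},\theta^j]$. Then $\sum_j\theta^j\dim E_j\leq1/\theta$. Set
$L_j=0$ for $j<0$, and
\[
  L_j=E_j+L_{j-1}+\sum_i(x_iL_{j-1}+x_i^*L_{j-1}),\qquad j\geq0.
\]
We have $\dim L_j\leq\dim E_j+(2r+1)\dim L_{j-1}$ and $(2r+1)\theta=1/2$.
Therefore
\begin{equation}\label{growth}
  \sum_j\theta^j\dim L_j\leq2/\theta.
\end{equation}
Let $e_j$ be the projection onto $L_j\ominus L_{j-1}$, and let
$e=\sum_je_j$. Then $e$ commutes with each $x_i$, and $c_i=ec_ie$.
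Moreover, $e_jx_ie_l=0$ when $|j-l|>1$.

For $t\in\bbZ$, put $f_t=e_t+\dots+e_{t+R-1}$. Then $\sum_tf_t=Re$, and
\[
  \Bigl\|x_ie-\frac1R\sum_tf_tx_if_t\Bigr\|
  =\frac1R\Bigl\|x_ie-\sum_je_jx_ie_j\Bigr\|\leq\frac2R.
\]
The range of $f_t$ is orthogonal to $E_j$ for $j<t$. Hence
$\|f_t\varrho f_t\|\leq\theta^t$, and so $\|f_tc_if_t\|\leq2\theta^t$.
Since $\rank f_t\leq\dim L_{t+R-1}$, \eqref{growth} gives
$\sum_t\theta^t\rank f_t\leq2\theta^{-R}$.

Choose a state $\omega$ on $\A$, and define a ucp map by the strongly
convergent sum
\[
  \Psi(a)=\frac1R\sum_t\Psi_{f_t}(a)+\omega(a)(1-e).
\]
For this map, the left side of \eqref{separation} is at most
\[
  \frac2R+\sum_t2\theta^t\eta'\rank f_t
  \leq\frac2R+4\theta^{-R}\eta'\leq\eta,
\]
a contradiction.
\end{proof}

\subsection{Thin Operators are Negligible}

A thin projection need not be block diagonal, even modulo the compact
operators. Condition \eqref{doubling} lets us apply \SC{} to it
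nevertheless.

\begin{lemma}\label{thin projection}
Suppose that $U$ has \SC. Let $p\in B(H)$ be a thin projection and let
$\eta>0$. Then there are a projection $p'\leq p$, with $p-p'$ of finite
rank, and a ucp map $\Psi:\A\to B(p'H)$ such that
\[
  \max_i\|p'U_ip'-\Psi(u_i)\|\leq\eta.
\]
\end{lemma}

\begin{proof}
Take $\eta'$ from Lemma \ref{upgrade}, and take $\epsilon$ and $n_0$ from
\SC{} for the tolerance $\eta'/2$. Choose $\gamma>0$ with
$4r\sqrt{\gamma/\epsilon}\leq\eta'/2$. Choose $m\geq n_0$ such that
$\Tr(pP_n)\leq\gamma k_n$ for all $n\geq m$, and put
$p'=p\wedge P_{\geq m}$.

Let $f\leq p'$ be a projection of finite rank $d$, and let $n\geq m$ be
least with $d\leq\epsilon k_n$. If $n>m$, then $k_{n-1}<d/\epsilon$. In
all cases, \eqref{doubling} gives
\[
  \Tr\bigl(f(1-P_{\geq n})\bigr)\leq\gamma\sum_{m\leq l<n}k_l
  \leq2\gamma d/\epsilon.
\]
Let $\iota:fH\to H$ be the inclusion. Write $P_{\geq n}\iota=\xi b$, where
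$b=|P_{\geq n}\iota|$ and $\xi:fH\to P_{\geq n}H$ is an isometry. Since
$0\leq b\leq1$,
\[
  \|\iota-\xi\|_2^2=2d-2\Tr b\leq2d-2\Tr b^2\leq4\gamma d/\epsilon.
\]
It follows that
\[
  \sum_i\|\iota^*U_i\iota-\xi^*U_i\xi\|_1
  \leq2r\sqrt d\,\|\iota-\xi\|_2\leq\eta'd/2.
\]
Applying \SC{} to $\xi\xi^*$, we obtain a ucp map $\Psi_f:\A\to B(fH)$ with
$\sum_i\|fU_if-\Psi_f(u_i)\|_1\leq\eta'd$. Lemma \ref{upgrade} now applies
to the operators $p'U_ip'$.
\end{proof}

The next step uses the fact that a representation is the only ucp map with
its values on a generating set of unitaries. We need an approximate form of
this uniqueness, relative to a positive element of the commutant.

\begin{proposition}\label{thin negligible}
Suppose that $U$ has \SC. If $h\in B(H)$ is thin and $\dot h$ commutes with
$\A$, then $\dot h$ is negligible for $\sigma$.
\end{proposition}

\begin{proof}
We may assume that $\|h\|\leq1$. If $\rho$ is a unital representation of
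$\A$ and $y^*y=\dot h$, then for each $i$
\begin{equation}\label{defect}
  |\dot\rho(u_i)y-yu_i|^2
  =2\re\bigl(u_i^*(\dot hu_i-y^*\dot\rho(u_i)y)\bigr).
\end{equation}

Let $g=h^{1/2}$ and $0<\eta<1$. The spectral projection $p$ of $h$ for
$(\eta^2,1]$ is thin, and $\|g-pg\|\leq\eta$. Take $p'$ and $\Psi$ from
Lemma \ref{thin projection}. Use a state on the complement of $p'H$ to
regard $\Psi$ as a ucp map into $B(H)$. Then
\[
  \|\dot g\dot\Psi(u_i)\dot g-\dot hu_i\|\leq5\eta.
\]
Write $\Psi=Z^*\rho(\cdot)Z$ with $Z$ an isometry, and put
$y=\dot Z\dot g$. By \eqref{defect},
$\|\dot\rho(u_i)y-yu_i\|\leq\sqrt{10\eta}$. The same bound holds for
$u_i^*$. Thus, for a word $a$ of length $l$ in the $u_i$ and their
adjoints,
\[
  \|\dot g\dot\Psi(a)\dot g-\dot ha\|\leq l\sqrt{10\eta}.
\]

Letting $\eta\to0$, we see that $a\mapsto\dot ha$ is a point-norm limit of
maps having completely positive contractive lifts. Because $\A$ is
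separable, such a limit also has a completely positive contractive lift, by
a theorem of Arveson \cite{Arveson} (see \cite[Appendix C]{BO}). Write this
lift as $Y^*\rho(\cdot)Y$ for a new unital representation $\rho$. After
adding a direct summand, we may assume that $\dot\rho$ is injective. Now
$\dot Y^*\dot Y=\dot h$, and \eqref{defect} shows that $\dot Y$ intertwines
$\sigma$ and $\dot\rho$.
\end{proof}

\subsection{Intertwiners with Thin Defect}

Call a block tuple $G$ \emph{expanding} if there is $\kappa>0$ such that
\[
  \sum_i\|G_i^{(n)}x-xG_i^{(n)}\|_2^2\geq\kappa\|x-\tr(x)1\|_2^2,
  \qquad n\in\bbN,\ x\in M_{k_n}.
\]

\begin{theorem}[Hastings \cite{Hastings}]\label{Hastings}
Let $W_1,\dots,W_r$ be independent Haar unitaries in $M_k$. As
$k\to\infty$, the norm of $x\mapsto\sum_i(W_ixW_i^*+W_i^*xW_i)$ on the
Hilbert space of matrices of trace zero converges in probability to
$2\sqrt{2r-1}$.
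\end{theorem}

In particular, expanding block tuples exist: use Theorem \ref{Hastings} for
large $n$, and any irreducible tuples for the remaining $n$. The following
lemma is a variant of the estimates in
\cite[Lemma 1.3 and Claim 5.1]{Farah2026}.

\begin{lemma}\label{gap}
Let $G$ be expanding, let $L$ be a Hilbert space, and let
$T:H\to H\otimes L$ be bounded. Suppose that each $(G_i\otimes1)T-TG_i$ is
compact. Put $\zeta_n=(\tr\otimes\id)((P_n\otimes1)TP_n)\in L$. Then
\[
  k_n^{-1/2}\|TP_n-P_n\otimes\zeta_n\|_2\to0.
\]
\end{lemma}

\begin{proof}
Let $x:H_n\to H_m$, where $m>n$. The matrix $|x^*|$ has rank at most
$k_m/2$. Its squared Hilbert--Schmidt distance from the scalars is therefore
\[
  \|x\|_2^2-(\Tr|x^*|)^2/k_m\geq\|x\|_2^2/2.
\]
The Araki--Yamagami inequality
$\bigl\||a|-|b|\bigr\|_2\leq\sqrt2\|a-b\|_2$ \cite{AY} now gives
\[
  \sum_i\|G_i^{(m)}x-xG_i^{(n)}\|_2^2
  \geq\frac12\sum_i\bigl\|G_i^{(m)}|x^*|-|x^*|G_i^{(m)}\bigr\|_2^2
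  \geq\frac\kappa4\|x\|_2^2.
\]
Taking adjoints gives the same lower bound when $m<n$. For $m=n$ we use the
definition of an expanding tuple. Summing over $m$ and over an orthonormal
basis of $L$, we find that
\[
  \frac\kappa4\|TP_n-P_n\otimes\zeta_n\|_2^2
  \leq k_n\sum_i\bigl\|((G_i\otimes1)T-TG_i)P_n\bigr\|^2.
\]
The last sum tends to zero by compactness.
\end{proof}

\begin{corollary}\label{normal}
If $G$ is expanding and $x\in B(H)$ commutes with each $G_i$ modulo the
compact operators, then $|x^*x-xx^*|$ is thin.
\end{corollary}

\begin{proof}
Let $c_n=\tr(P_nxP_n)$. By Lemma \ref{gap}, both $\|(x-c_n)P_n\|_2$ and
$\|(x^*-\overline{c_n})P_n\|_2$ are $o(\sqrt{k_n})$. Hence so is
$\|(x^*x-xx^*)P_n\|_2$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{intertwiner}
Let $\B\subseteq\prod_nM_{k_n}$ be a separable unital $C^*$-algebra
containing $\bigoplus_nM_{k_n}$ and an expanding block tuple. Let $\beta$ be
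the extension of $\B$ given by $\beta(b)=\dot b$. For each
$\Phi\in\Aut(\Q)$, there are an intertwiner $v:\beta\to\Phi\beta$ and a
thin operator $h\in B(H)$ with $1-v^*v=\dot h$.
\end{proposition}

\begin{proof}
Realize $\Q$ as the Calkin algebra of $H\otimes\ell^2$, and let $\pi(b)$ be
the class of $b\otimes1$. Then $\pi$ is a unital injective trivial
extension of $\B$. Composing $\Phi$ with an inner automorphism does not
affect the conclusion. By \eqref{neutral}, we may therefore assume that
$\Phi\pi=\pi$.

Let $s$ be the unilateral shift on $\ell^2$. Apply $\Phi$ to the class of
$1\otimes s$, and let $w$ be a lift of the result. Then $\dot w$ is an
isometry commuting with $\pi(\B)$. The extension $\beta$ is equivalent to
the compression of $\pi$ by the class of $1\otimes(1-ss^*)$. We may thus
identify $\Phi\beta$ with the compression of $\pi$ by
$q=1-\dot w\dot w^*$.

Put
\[
  w_n=(\tr\otimes\id)\bigl((P_n\otimes1)w(P_n\otimes1)\bigr)\in B(\ell^2).
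\]
Since $w$ commutes with $M_{k_n}\otimes1$ modulo the compact operators,
$(P_n\otimes1)w-P_n\otimes w_n$ is compact. Hence $\Phi$ sends the class of
$P_n\otimes s+(1-P_n)\otimes1$ to the class of
$P_n\otimes w_n+(1-P_n)\otimes1$. By Theorem \ref{Farah}, $w_n$ is Fredholm
of index $-1$. Choose a unit vector $\xi_n\in\ker w_n^*$.

Define an isometry $V:H\to H\otimes\ell^2$ by $V\zeta=\zeta\otimes\xi_n$
for $\zeta\in H_n$. Then $Vb=(b\otimes1)V$ for all $b\in\B$. Lemma
\ref{gap} applies to $T=w^*V$, and here $\zeta_n=w_n^*\xi_n=0$. Therefore
$h=T^*T$ is thin. Finally, $v=q\dot V$ intertwines $\beta$ and $\Phi\beta$,
and $v^*v=1-\dot h$.
\end{proof}

\subsection{The Criterion}

Proposition \ref{intertwiner} gives no information about $1-vv^*$. To
control it, we apply the proposition to $\Phi^{-1}$ as well.

\begin{theorem}\label{criterion}
Suppose that $U$ has \SC, and let $\Phi\in\Aut(\Q)$. Then
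\[
  [\Phi\sigma]=[\sigma]+j
\]
for some $j\in\Ext^{-1}(\A)$ whose index map is zero. In particular, if
$\ind:\Ext^{-1}(\A)\to\operatorname{Hom}(K_1(\A),\bbZ)$ is injective, then
$\Phi$ is implemented by a unitary on $\A$.
\end{theorem}

\begin{proof}
Choose an expanding block tuple $G$, and let $\B$ be generated by $U$, $G$
and $\bigoplus_nM_{k_n}$. Proposition \ref{intertwiner} gives intertwiners
$v:\beta\to\Phi\beta$ and $v_1:\beta\to\Phi^{-1}\beta$. Put
$v'=\Phi(v_1):\Phi\beta\to\beta$. These also intertwine the corresponding
extensions of $\A$.

By Proposition \ref{thin negligible}, $1-v^*v$ and $1-v_1^*v_1$ are
negligible for $\sigma$. Hence $1-v'^*v'$ is negligible for $\Phi\sigma$.
So there are injective trivial extensions $\tau,\tau'$ of $\A$ and
isometric intertwiners
\[
  X=\begin{bmatrix}v\\y\end{bmatrix}:\sigma\to\Phi\sigma\oplus\tau,
  \qquad
  X'=\begin{bmatrix}v'\\y'\end{bmatrix}:\Phi\sigma\to\sigma\oplus\tau'.
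\]
Let $\rho$ be the summand of $\Phi\sigma\oplus\tau$ given by $1-XX^*$. We
claim that $\rho$ is semisplit.

Put $\tau_1=\tau'\oplus\tau$ and $x=v'v$. Consider the isometric intertwiner
\[
  Y=(X'\oplus1)X=\begin{bmatrix}x\\z\end{bmatrix}:
  \sigma\to\sigma\oplus\tau_1.
\]
The element $x$ commutes with each $\dot G_i$. By Corollary \ref{normal}
and Proposition \ref{thin negligible}, $|x^*x-xx^*|=z'^*z'$ for an
intertwiner $z'$ from $\sigma$ to a trivial extension. Let $e=1-YY^*$, and
let $p$ be the projection onto the summand $\sigma$ of
$\sigma\oplus\tau_1$. Then
\[
  pep=1-xx^*=z^*z+(x^*x-xx^*)\leq z^*z+z'^*z'.
\]
Now $T=\left[\begin{smallmatrix}z\\z'\end{smallmatrix}\right]\oplus1$
intertwines $\sigma\oplus\tau_1$ with a trivial extension, and
$T^*T\geq pep+(1-p)$. Consequently,
\[
  eT^*Te\geq(epe)^2+e-epe\geq\tfrac34e.
\]
Thus $Te(eT^*Te)^{-1/2}$ identifies the summand given by $e$ with a summand
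of a trivial extension. The isometry $X'\oplus1$ carries $1-XX^*$ to a
subprojection of $e$. This proves the claim.

Put $j=[\rho\oplus\tau]\in\Ext^{-1}(\A)$. Since $\Phi\sigma\oplus\tau$ is
equivalent to $\sigma\oplus\rho$, we have $[\Phi\sigma]=[\sigma]+j$. By
Theorem \ref{Farah}, $\ind_{\Phi\sigma}=\ind_\sigma$, so the index map of
$j$ is zero.
\end{proof}

\section{Haar Unitaries}\label{random}

We return to the random block tuple $U$ of the introduction. Besides
Theorem \ref{Hastings}, we use the following three results.

\begin{theorem}\label{facts}\hfill
\begin{enumerate}
\item \textup{(Collins--Male \cite{CM})} Almost surely,
$\|F(U^{(n)})\|\to\|F(\lambda)\|$ for every noncommutative $*$-polynomial
$F$.
\item \textup{(Bordenave--Collins \cite{BC}; see also \cite{CGH})} There
are numbers $\gamma_k\geq0$, with $\gamma_k\to0$, such that for independent
Haar unitaries $W_1,\dots,W_r\in M_k$, all $d\leq k$, and all
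$b_1,\dots,b_r\in M_d$,
\[
  \bbE\Bigl\|\re\sum_iW_i\otimes b_i\Bigr\|
  \leq(1+\gamma_k)\Bigl\|\re\sum_i\lambda_i\otimes b_i\Bigr\|.
\]
\item \textup{(Meckes--Meckes \cite{MM})} There is a universal constant
$c_0>0$ with the following property. Give a finite product of unitary
groups $U(l)$, with all $l\geq k$, its Haar measure and the $\ell^2$-sum of
the Hilbert--Schmidt metrics. Every real $C$-Lipschitz function $F$ on this
product satisfies
\[
  \bbP(F>\bbE F+t)\leq\exp(-c_0kt^2/C^2),\qquad t>0.
\]
\end{enumerate}
\end{theorem}

The first statement identifies $\A$ with $C^*_r(\bbF_r)$ and $u_i$ with
$\lambda_i$, almost surely. The cited papers prove the second statement for
much larger $d$ than we need. However, it concerns coefficients chosen
before the unitaries, whereas the projections in \SC{} may depend on $U$.
We pass from one to the other using concentration and a net. For related
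arguments, see \cite{Pisier}.

\subsection{The Expected Value of a Test}

For $c=(c_1,\dots,c_r)\in\Ball(M_d)^r$, define
\begin{align*}
  N(c)&=\max\Bigl\{\re\sum_i\Tr(c_i\Psi(\lambda_i)):
      \Psi:C^*_r(\bbF_r)\to M_d\text{ is ucp}\Bigr\},\\
  F_n(c)&=\sup\Bigl\{\re\sum_i\Tr(c_i\xi^*U_i\xi):
      \xi:\bbC^d\to P_{\geq n}H\text{ is an isometry}\Bigr\}.
\end{align*}
We have $0\leq N(c)\leq rd$, the lower bound coming from the canonical
trace of $C^*_r(\bbF_r)$.

\begin{lemma}\label{mean}
There are numbers $\delta_n\to0$ such that
$\bbE F_n(c)\leq N(c)+\delta_nd$ whenever $d\leq k_n$ and
$c\in\Ball(M_d)^r$.
\end{lemma}

\begin{proof}
For self-adjoint $Y\in C^*_r(\bbF_r)\otimes M_d$, put
\[
  \nu(Y)=\inf\{\Tr z:z=z^*\in M_d,\ Y\leq1\otimes z\}.
\]
This is a sublinear functional. Let $Y_c=\re\sum_i\lambda_i\otimes c_i^T$.
By the Hahn--Banach theorem, there is a linear functional $\varphi\leq\nu$
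with $\varphi(Y_c)=\nu(Y_c)$. It is positive, and it agrees with $\Tr$ on
$1\otimes M_d$. Hence $\varphi(a\otimes b^T)=\Tr(b\Psi(a))$ for a ucp map
$\Psi$, and so $\nu(Y_c)\leq N(c)$.

If $Y_c\leq1\otimes z$, then applying the canonical trace to the first
factor gives $z\geq0$. In computing $\nu(Y_c)$, we may therefore restrict
to positive invertible $z$. Fix such a $z$, and put
$b_i=z^{-1/2}c_i^Tz^{-1/2}$. Then $\re\sum_i\lambda_i\otimes b_i\leq1$. The
automorphism $\lambda_i\mapsto-\lambda_i$ shows that this element has norm
at most $1$. Taking Fourier coefficients gives $\|b_i\|\leq2$.

For $m\geq n$, let $\Lambda_m=\|\re\sum_iU_i^{(m)}\otimes b_i\|$. This is a
$2\sqrt r$-Lipschitz function of $U^{(m)}$. By Theorem \ref{facts},
$\bbE\Lambda_m\leq1+\gamma_{k_m}$ and
$\bbE(\Lambda_m-\bbE\Lambda_m)_+\leq C_rk_m^{-1/2}$, where $C_r$ depends
only on $r$. Thus $\Lambda=\sup_{m\geq n}\Lambda_m$ satisfies
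\[
  \bbE\Lambda\leq1+\delta_n',\qquad
  \delta_n'=\sup_{m\geq n}\gamma_{k_m}+C_r\sum_{m\geq n}k_m^{-1/2}.
\]
Note that $\delta_n'\to0$, by \eqref{doubling}.

On $P_{\geq n}H\otimes\bbC^d$ we have
$\re\sum_iU_i\otimes c_i^T\leq\Lambda(1\otimes z)$. Evaluating at the
vectors $\sum_j\xi e_j\otimes e_j$ gives $F_n(c)\leq\Lambda\Tr z$. Take
expectations, and then the infimum over $z$. We obtain
$\bbE F_n(c)\leq(1+\delta_n')N(c)$, so $\delta_n=r\delta_n'$ works.
\end{proof}

\subsection{All Small Compressions at Once}

\begin{theorem}\label{Haar SC}
Almost surely, $U$ has \SC.
\end{theorem}

\begin{proof}
Fix $0<\eta<1$. For an isometry $\xi$ and a contraction $c_i\in M_d$, we
have $\|\xi c_i\xi^*\|_2\leq\sqrt d$. Hence $F_n(c)$ is a
$\sqrt{rd}$-Lipschitz function of the unitaries $U_i^{(m)}$, $m\geq n$. It
is the increasing limit of the functions obtained by allowing only finitely
many blocks in the range of $\xi$. Applying concentration to those
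functions and passing to the limit gives
\[
  \bbP\bigl(F_n(c)>\bbE F_n(c)+\eta d\bigr)
  \leq\exp(-c_0\eta^2k_nd/r).
\]

For each $d$, choose an $\eta$-net $\mathcal N_d$ of $\Ball(M_d)^r$, for
the maximum of the operator norms, with at most $(3/\eta)^{2rd^2}$
elements. Choose $0<\epsilon\leq1$ such that
\[
  2r\epsilon\log(3/\eta)\leq c_0\eta^2/(2r).
\]
The probability that $F_n(c)>\bbE F_n(c)+\eta d$ for some
$d\leq\epsilon k_n$ and some $c\in\mathcal N_d$ is then at most
\[
  \sum_{d\geq1}\exp\bigl(-c_0\eta^2k_nd/(2r)\bigr).
\]
This is summable in $n$. By the Borel--Cantelli lemma and Lemma \ref{mean},
almost surely, for all large $n$,
\[
  F_n(c)\leq N(c)+2\eta d,\qquad d\leq\epsilon k_n,\ c\in\mathcal N_d.
\]
Both $F_n$ and $N$ are $rd$-Lipschitz in $c$. Therefore
$F_n(c)\leq N(c)+(2r+2)\eta d$ for every $c\in\Ball(M_d)^r$.

Let $\xi:\bbC^d\to P_{\geq n}H$ be an isometry, with $n$ large and
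$d\leq\epsilon k_n$. The duality formula for the distance to a compact
convex set gives
\begin{align*}
  \min_{\Psi\text{ ucp}}\sum_i\|\xi^*U_i\xi-\Psi(\lambda_i)\|_1
  &=\max_{c\in\Ball(M_d)^r}\Bigl(\re\sum_i\Tr(c_i\xi^*U_i\xi)-N(c)\Bigr)\\
  &\leq(2r+2)\eta d.
\end{align*}
Letting $\eta$ run through a sequence tending to zero proves \SC.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The norm in Theorem \ref{Hastings} is a Lipschitz function of the
unitaries, with a constant depending only on $r$. Concentration and the
Borel--Cantelli lemma show that it converges almost surely along $(k_n)$.
Each block of $U$ is almost surely irreducible. Hence $U$ is almost surely
expanding. Fix an outcome for which $U$ is expanding, has \SC, and
satisfies the first statement of Theorem \ref{facts}.

Let $S\subseteq\bbN$ be infinite. The blocks indexed by $S$ still satisfy
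\eqref{doubling}. They generate a copy of $C^*_r(\bbF_r)$ modulo the
compact operators, and they inherit \SC. By Cuntz's results \cite{Cuntz},
$C^*_r(\bbF_r)$ is $KK$-equivalent to the algebra of continuous functions
on a wedge of $r$ circles. The universal coefficient theorem therefore
shows that
\[
  \ind:\Ext^{-1}(C^*_r(\bbF_r))\to\bbZ^r
\]
is an isomorphism. The first statement follows from Theorem
\ref{criterion}, and the second from Example \ref{whole}.

For the third, suppose that $\sigma_S$ and $\sigma_{S'}$ are equivalent.
Lift an equivalence to an operator $x$ from $\bigoplus_{n\in S}H_n$ to
$\bigoplus_{n\in S'}H_n$, and extend it by zero to $H$. Then $x$ commutes
with each $U_i$ modulo the compact operators, and
$\|xP_n\|_2^2/k_n\to1$ along $S$. For $n\notin S'$ we have $P_nxP_n=0$. By
Lemma \ref{gap}, $S\setminus S'$ must be finite. By symmetry, so is
$S'\setminus S$.
\end{proof}

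Combining this with Theorem \ref{Farah}, we obtain the following.

\begin{corollary}
Almost surely, $\Aut(\Q)$ fixes pointwise the subsemigroup of
$\Ext(C^*_r(\bbF_r))$ generated by the invertible classes and the classes
$[\sigma_S]$.
\end{corollary}

\begin{remark}\label{limit}
Not every block-diagonal extension of $C^*_r(\bbF_r)$ is presented by a
tuple with \SC. Suppose that each block has a direct summand of dimension
$d_n$, where $0<d_n=o(k_n)$. By Example \ref{whole}, the projections onto
these summands violate \SC. Their sum is a thin projection in the commutant
which is not negligible. A defect of this kind cannot be absorbed by the
proof of Theorem \ref{criterion}.
\end{remark}

\section{Conclusion}

The following questions lie between our results and Question \ref{Higson}.

\begin{enumerate}
\item[Q1] Does Theorem \ref{main} hold for $k_n=n$? The proof of Lemma
\ref{thin projection} needs the total dimension of the first $n$ blocks to
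be comparable to $k_n$.
\item[Q2] Is $[\Phi\sigma]=[\sigma]$ in Theorem \ref{criterion} without the
assumption that the index map is injective?
\item[Q3] Does $\Aut(\Q)$ fix every element of $\Ext(C^*_r(\bbF_2))$? By
Remark \ref{limit}, a proof along the present lines would have to deal with
thin defects which are not negligible.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Anderson} J. Anderson, \emph{A $C^*$-algebra $\A$ for which
$\Ext(\A)$ is not a group}, Ann. of Math. (2) \textbf{107} (1978),
455--458.

\bibitem{AY} H. Araki and S. Yamagami, \emph{An inequality for
Hilbert--Schmidt norm}, Comm. Math. Phys. \textbf{81} (1981), 89--96.

\bibitem{Arveson} W. Arveson, \emph{Notes on extensions of
$C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{Blackadar} B. Blackadar, \emph{$K$-theory for operator algebras},
2nd ed., Cambridge University Press, 1998.

\bibitem{BC} C. Bordenave and B. Collins, \emph{Norm of matrix-valued
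polynomials in random unitaries and permutations}, arXiv:2304.05714.

\bibitem{BDF} L. G. Brown, R. G. Douglas and P. A. Fillmore, \emph{Unitary
equivalence modulo the compact operators and extensions of
$C^*$-algebras}, Lecture Notes in Math. \textbf{345}, Springer, 1973,
58--128.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and
finite-dimensional approximations}, Grad. Stud. Math. \textbf{88}, Amer.
Math. Soc., 2008.

\bibitem{CGH} C.-F. Chen, J. Garza-Vargas and R. van Handel, \emph{A new
approach to strong convergence II. The classical ensembles},
arXiv:2412.00593.

\bibitem{CM} B. Collins and C. Male, \emph{The strong asymptotic freeness
of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{47} (2014), 147--163.

\bibitem{Cuntz} J. Cuntz, \emph{$K$-theoretic amenability for discrete
groups}, J. Reine Angew. Math. \textbf{344} (1983), 180--195.

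\bibitem{Elek} G. Elek, \emph{Uniform local amenability implies Property
A}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2573--2577.

\bibitem{Farah2011} I. Farah, \emph{All automorphisms of the Calkin algebra
are inner}, Ann. of Math. (2) \textbf{173} (2011), 619--661.

\bibitem{Farah2026} I. Farah, \emph{Automorphisms of the Calkin algebra
preserve the Fredholm index}, arXiv:2612.19007.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, \emph{A new application of
random matrices: $\Ext(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of
Math. (2) \textbf{162} (2005), 711--775.

\bibitem{Hastings} M. B. Hastings, \emph{Random unitaries give quantum
expanders}, Phys. Rev. A \textbf{76} (2007), 032315.

\bibitem{MM} E. S. Meckes and M. W. Meckes, \emph{Spectral measures of
powers of random matrices}, Electron. Commun. Probab. \textbf{18} (2013),
no. 78.

\bibitem{PW} N. C. Phillips and N. Weaver, \emph{The Calkin algebra has
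outer automorphisms}, Duke Math. J. \textbf{139} (2007), 185--202.

\bibitem{Pisier} G. Pisier, \emph{Quantum expanders and geometry of
operator spaces}, J. Eur. Math. Soc. \textbf{16} (2014), 1183--1219.

\bibitem{Voiculescu} D. Voiculescu, \emph{A non-commutative Weyl--von
Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976),
97--113.

\bibitem{Wassermann} S. Wassermann, \emph{$C^*$-algebras associated with
groups with Kazhdan's property $T$}, Ann. of Math. (2) \textbf{134} (1991),
423--431.

\end{thebibliography}

\end{document}
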